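\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A pseudoholomorphic counterexample to the plane Jacobian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plane Jacobian conjecture says that a holomorphic local diffeomorphism of $\C^2$ which is rational at infinity is injective. This statement makes sense for tame almost complex structures on $\CP^2$, and we prove that in this setting it is false. The counterexample is explicit. It has $15$ sheets, its components have degrees $112$ and $80$, both structures are integrable near the line at infinity, and the structure of the target is as $C^0$-close to the standard one as we wish. Consequently, no argument that remains valid for such structures can prove the conjecture, or even improve the lower bound $16$ for the greatest common divisor of the degrees of a counterexample.
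\end{abstract}

\maketitle

\section*{Introduction}

Throughout this paper $L$ is the line at infinity of $\CP^2$, $\C^2=\CP^2\setminus L$, and a \emph{Keller map} is a polynomial map $(P,Q)\colon\C^2\to\C^2$ whose Jacobian $[P,Q]:=P_xQ_y-P_yQ_x$ is a nonzero constant. The plane Jacobian conjecture asserts that Keller maps are injective, and hence invertible. It implies the Dixmier conjecture for the first Weyl algebra, of which a proof has been announced in~\cite{Z}. In dimension three the Jacobian conjecture was disproved in 2026 by Alp\"oge (see~\cite{Ga}). The plane case is still open.

Much of the work on both conjectures consists in describing what a counterexample must look like at infinity, in the hope of reaching a contradiction. For the Weyl algebra this is done in~\cite{G-G-V1,G-G-V2}. For Keller maps it gives the bound
$$
\gcd(\deg P,\deg Q)\ge 16
$$
of~\cite{H} (see also~\cite{G-G-V4}). One can add to this the topology of the branched covering defined by $(P,Q)$, as in the exclusion of maps with three sheets in~\cite{O1}. It is natural to ask whether the structure at infinity and the global topology, taken together, suffice to prove the conjecture.

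Each of them is known to be insufficient by itself. Vitushkin found a topological branched covering of $\C^2$ whose unramified part is $\mathbb{R}^4$, and Orevkov~\cite{O3} realized it holomorphically over a ball, but this covering is not algebraic at infinity. In the other direction, Orevkov~\cite{O2,O4} constructed counterexamples on a neighbourhood of a rational curve of self-intersection~$1$, and Borisov~\cite{B} constructed configurations of curves at infinity that satisfy the numerical conditions. These are not defined on the whole plane.

In the present work we show that the two together are also insufficient, even if one adds the positivity properties of holomorphic curves. In Theorem~\ref{main} we construct almost complex structures $J$ and $J'$ on $\CP^2$, tamed by the Fubini--Study form and integrable near $L$, and a pseudoholomorphic local diffeomorphism
$$
F\colon(\C^2,J)\longrightarrow(\C^2,J'),
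$$
which is rational at infinity and generically $15$ to $1$. Its components have poles of orders $112$ and $80$ along $L$, so the bound $16$ is attained. We do not decide the conjecture for polynomials, since $J$ and $J'$ are not integrable everywhere. What the theorem shows is that a proof must use integrability in the finite part of the plane. Splice diagrams, fundamental groups, positivity of intersections, adjunction and the invariants of symplectic four-manifolds are all available for $F$.

The starting point is a pair with Jacobian $x^4y+x^3$ found in~\cite{G-G-V3}, where the case in which the greatest common divisor is $16$ is related to pairs with Jacobian $x^4y+\mu_3x^3+\mu_2x^2+\mu_1x+\mu_0$ and $\mu_0\ne0$. After some preliminaries, in Section~\ref{sec family} we deform that pair so that the triple component of its critical curve splits. The central technical result is Proposition~\ref{critical values}. It lets us replace the end of the critical curve by the one required for a counterexample, without creating crossings of the branch curve. This is a gluing in the spirit of pseudoholomorphic patchworking~\cite{I-S}. In Section~\ref{sec structures} we construct the almost complex structures, and in Section~\ref{sec main} we contract the critical curve and prove the theorem.

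\section{Preliminaries}

A closed $2$-form $\Omega$ \emph{tames} an almost complex structure $J$ if $\Omega(e,Je)>0$ for each nonzero tangent vector $e$. If such an $\Omega$ exists we say that $J$ is \emph{tame}. A smooth map $F$ is \emph{$(J,J')$-holomorphic} if $dF\circ J=J'\circ dF$. We write $\Omega_{\FS}$ for the Fubini--Study form.

\begin{definition}
A smooth almost complex structure $J$ on $\CP^2$ is \emph{admissible} if it is tamed by $\Omega_{\FS}$, it is integrable near $L$, and $L$ is a $J$-holomorphic curve.
\end{definition}

\begin{definition}\label{def Keller}
Let $J$ and $J'$ be admissible. A \emph{$(J,J')$-Keller map} is a $(J,J')$-holomorphic local diffeomorphism $F\colon\C^2\to\C^2$ which extends to a smooth map into $\CP^2$ after finitely many blow-ups of $(\CP^2,J)$ at points over $L$.
\end{definition}

When $J$ and $J'$ are the standard structure, these are exactly the Keller maps.

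We will use a theorem of McDuff and two standard lemmas, whose proofs we include. The first lemma is a form of Thurston's argument for symplectic fibrations.

\begin{theorem}[{\cite[Theorem 1.4]{M}}]\label{McDuff}
Let $(M,\Omega)$ be a closed connected symplectic four-manifold and let $C$ be an embedded symplectic sphere with $C\cdot C=1$. If $M\setminus C$ contains no symplectic sphere of self-intersection $-1$, then there is a diffeomorphism $M\to\CP^2$ taking $C$ to $L$ and $\Omega$ to a positive multiple of $\Omega_{\FS}$.
\end{theorem}

\begin{lemma}\label{tame pullback}
Let $(M,J)$ be a closed almost complex manifold and let $F\colon M\to\CP^2$ be $(J,J')$-holomorphic, with $J'$ tamed by $\Omega_{\FS}$. If there is a closed $2$-form $\Omega$ such that $\Omega(e,Je)>0$ for all $0\ne e\in\ker dF$, then $J$ is tame.
\end{lemma}

\begin{proof}
The function $F^*\Omega_{\FS}(e,Je)$ is nonnegative and vanishes only on $\ker dF$. Since the unit tangent bundle is compact, $\Omega+kF^*\Omega_{\FS}$ tames $J$ for $k$ large.
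\end{proof}

\begin{lemma}\label{tame blowdown}
Let $\widetilde M$ be the blow-up of a closed almost complex four-manifold $M$ at a point near which the structure is integrable. If the structure of $\widetilde M$ is tame, then so is that of $M$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a taming form, $E$ the exceptional curve and $\zeta=(\zeta_1,\zeta_2)$ coordinates centered at the point. Near $E$, let $\sigma$ be the pull-back of $\Omega|_E$ under $\zeta\mapsto[\zeta]$. It is semipositive, $\sigma+dd^c|\zeta|^2$ is K\"ahler, and off $E$ we have $\sigma=dd^c\psi$, where $\psi=k\log|\zeta|+f([\zeta])$ with $k>0$ and $f$ smooth. The radial homotopy gives $\Omega=\sigma+d\alpha$ near $E$, with $\alpha=O(|\zeta|)$.

Adding to $\Omega$ a small exact form, we obtain a taming form which near $E$ equals $\sigma+d\alpha+a\,dd^c|\zeta|^2$, with $a>0$. Replace $\alpha$ by $\chi\alpha$, where $\chi=\chi(|\zeta|)\in[0,1]$ vanishes near $E$ and is $1$ off a small neighbourhood of $E$. We get
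$$
(1-\chi)\sigma+\chi\Omega+a\,dd^c|\zeta|^2+d\chi\wedge\alpha .
$$
The sum of the first three terms is taming, uniformly in $\chi$. The last term is as small as we wish, because $|\zeta|\,|\chi'|$ can be made uniformly small. So we have a taming form which near $E$ is $dd^c(\psi+a|\zeta|^2)$. Finally replace $\psi$ by $g\circ\psi$, where $g$ is smooth, convex, constant near $-\infty$, and the identity on $[-N,\infty)$ with $N$ large. The result is a smooth taming form on $M$.
\end{proof}

\section{A family of polynomial pairs}\label{sec family}

Let $Z$ be the smooth surface obtained by gluing a plane $Z_0$, with coordinates $(x,y)$, and a plane $Z_1$, with coordinates $(s,t)$, along $x\ne0$ and $s\ne0$, by means of
$$
s=x^{-1},\qquad t=x^3y+x^2 .
$$
We have $dx\wedge dy=-s\,ds\wedge dt$. The function $t$ is regular on $Z$, and so are
$$
y=s^3t-s,\qquad v:=xy=s^2t-1,\qquad u:=x^2y+x=st .
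$$
For $\lambda\in\C$ and $\mu\in\C^\times$ we set
$$
h:=x^4y+x^3-\lambda x+\mu\qquad\text{and}\qquad T:=h/x=t-\lambda+\mu s .
$$
The form $\omega:=h\,dx\wedge dy=-T\,ds\wedge dt$ is regular on $Z$, and its zero divisor is the affine line $R:=\{T=0\}\subseteq Z_1$.

\begin{lemma}\label{plane}
The functions $\xi:=\mu T-T^3t/\mu$ and $\eta:=1/T$ define an isomorphism $Z\setminus R\to\C^2$. As polynomials in $\xi$ and $\eta$, the functions $\eta s$ and $y$ have degrees $5$ and $16$, respectively.
\end{lemma}

\begin{proof}
Both functions are regular on $Z_1\setminus R$. On $Z_0$ we have $\eta=x/h$ and
$$
\xi=\frac{h\,\bigl(\mu^2-h^2(xy+1)\bigr)}{\mu x},
$$
which is a polynomial that equals $2\lambda\mu-\mu^2y$ at $x=0$. So the line $x=0$ is mapped bijectively onto the line $\eta=0$. The formulas
$$
t=\mu^2\eta^2-\mu\xi\eta^3,\qquad s=(\eta^{-1}+\lambda-t)/\mu
$$
show that $Z_1\setminus R$ is mapped bijectively onto $\{\eta\ne0\}$. A bijective morphism of smooth complex surfaces is an isomorphism. The degrees follow from the same formulas and $y=s^3t-s$.
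\end{proof}

Thus two regular functions on $Z$ with $dP\wedge dQ=\omega$ would give a counterexample to the Jacobian conjecture. The following pairs come close to this. Set
\begin{align*}
Q&:=x^2y+x(1+y^3)+\frac{y^2}{2}+\frac{y^5}{5},\\
P_0&:=x^3y+x^2(1+2y^3)+x(y^2+y^5)+\frac{y^4}{4}+\frac{y^7}{7},\\
P_\lambda&:=P_0+\lambda\Bigl(xy+\frac{y^3}{3}\Bigr).
\end{align*}
The pair $(P_0,Q)$ is the one found in~\cite{G-G-V3}.

\begin{proposition}\label{family}
The pair $F_\lambda:=(P_\lambda,Q)$ defines a proper holomorphic map $Z\to\C^2$ of degree $15$, and
\begin{equation}\label{jacobian}
[P_\lambda,Q]=(xy+1)(x^3-\lambda x).
\end{equation}
\end{proposition}

\begin{proof}
With $G:=(10y^2+16y^5)x^2+(2y+7y^4)(1+y^3)x+y^3(1+y^3)^2$, we have
\begin{align*}
\partial_xP_0\,\partial_yQ&=3x^4y+(2+13y^3)x^3+G,\\
\partial_yP_0\,\partial_xQ&=2x^4y+(1+13y^3)x^3+G.
\end{align*}
Moreover
$$
[xy+y^3/3,Q]=y(x^2+3xy^2+y+y^4)-(x+y^2)(2xy+1+y^3)=-x(xy+1).
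$$
This proves~\eqref{jacobian}. The map is regular on $Z$ because
$$
Q=u+vy^2+\frac{y^2}{2}+\frac{y^5}{5}\quad\text{and}\quad P_0=t+2v^2y+v(y+y^4)+\frac{y^4}{4}+\frac{y^7}{7}.
$$

Set $p(z):=z^3+2z^2+z+\frac17$ and $q(z):=z^2+z+\frac15$. They have no common root, since $5p'q-7pq'=z^4$. The function $N:=\max\{|y|,|v|^{1/3},|u|^{1/5},|t|^{1/7}\}$ is proper on $Z$, as one sees by considering the sets $|x|\le1$ and $|s|\le1$. Take a sequence along which $N\to\infty$ and $(y/N,v/N^3,u/N^5,t/N^7)$ converges, and let $(y_*,v_*,u_*,t_*)\ne0$ be the limit. From $v(v+1)=yu$, $u^2=t(v+1)$ and $yt=vu$ we get
$$
v_*^2=y_*u_*,\qquad u_*^2=t_*v_*,\qquad y_*t_*=v_*u_* .
$$
If $y_*=0$, then $v_*=u_*=0$ and $(P_\lambda/N^7,Q/N^5)$ tends to $(t_*,0)\ne0$. If $y_*\ne0$, then it tends to $\bigl(y_*^7p(z_*),y_*^5q(z_*)\bigr)\ne0$, where $z_*=v_*/y_*^3=\lim x/y^2$. Hence $\max\{|P_\lambda|^{1/7},|Q|^{1/5}\}$ is comparable with $N$ for $N$ large, and $F_\lambda$ is proper.

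Fix a general $(\alpha,\beta)\in\C^2$. The same argument shows that, at the preimages of $(\alpha k^7,\beta k^5)$ with $k\to\infty$, the pair $(y/k,x/y^2)$ approaches the solutions of
$$
y^7p(z)=\alpha,\qquad y^5q(z)=\beta .
$$
There are $15$ of them, all simple, since $p^5/q^7$ has degree $15$ and $\gcd(5,7)=1$. By the implicit function theorem each one gives exactly one preimage.
\end{proof}

We now interpolate between $dP_\lambda\wedge dQ$ and $\omega$. For $\tau\in\C$, set
\begin{equation}\label{htau}
h_\tau:=(xy+1)(x^3-\lambda x)+\tau(\lambda x^2y+\mu)\quad\text{and}\quad\omega_\tau:=h_\tau\,dx\wedge dy .
\end{equation}
Then $\omega_0=dP_\lambda\wedge dQ$ and $\omega_1=\omega$.

\begin{lemma}\label{zeros}
If $|\tau|\le1$ and $|\lambda|,|\mu|\le\frac14$, then all the zeros of $\omega_\tau$ lie in
$$
\mathcal N:=\{|x|\le1\}\cup\{|s|\le1,\ |t|\le1\}.
$$
\end{lemma}

\begin{proof}
On $Z_1$ we have $\omega_\tau=-\bigl(t(1-(1-\tau)\lambda s^2)+\tau(\mu s-\lambda)\bigr)ds\wedge dt$. If $|s|\le1$, then the coefficient of $t$ has modulus at least $\frac12$, while $|\tau(\mu s-\lambda)|\le\frac12$.
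\end{proof}

\section{Replacing the end of the critical curve}\label{sec gluing}

The set $\{y\ne0\}\subseteq Z$ lies in $Z_0$ and has coordinates $(y^{-1},x/y^2)$. Let $Z^+$ be the surface obtained by adding to $Z$ the line $y^{-1}=0$ of this chart, and let $o$ be the origin of the chart. The function $5Q/y^5$ is holomorphic at $o$, with value $1$. Hence
$$
w:=y^{-1}(5Q/y^5)^{-1/5}\qquad\text{and}\qquad z:=xw^2
$$
are coordinates centered at $o$. We can write
$$
Q=\frac{w^{-5}}{5},\quad P_\lambda=w^{-7}\varphi_\lambda,\quad y=w^{-1}Y,\quad dx\wedge dy=w^{-4}U\,dw\wedge dz,
$$
where $\varphi_\lambda$, $Y$ and $U$ are holomorphic, $\varphi_\lambda(o)=\frac17$ and $Y(o)=U(o)=1$. Fix $\delta>0$ such that all this holds near the bidisc $\Delta:=\{|w|\le\delta,\ |z|\le\delta\}$, and such that $YU\ne0$ and $|\varphi_0-\frac17|<\frac1{100}$ on $\Delta$.

Since $dP_\lambda\wedge dQ=w^{-13}\partial_z\varphi_\lambda\,dw\wedge dz$, we have $\partial_z\varphi_\lambda=w^9Uh_0$. In particular
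\begin{equation}\label{phi0}
\partial_z\varphi_0=Uz^3(zY+w^3).
\end{equation}
Let $\theta$ be the holomorphic function on $\Delta$ defined by
$$
\partial_z\theta=U(\lambda w^4z^2Y+\mu w^9)\quad\text{and}\quad\theta(w,0)=0 .
$$
It is divisible by $w^4$, and
\begin{equation}\label{derivative}
\partial_z(\varphi_\lambda+\tau\theta)=w^9Uh_\tau\qquad\text{for all }\tau\in\C .
\end{equation}

Next we fix $0<b<\delta$ so small that the following conditions hold.
\begin{itemize}
\item[(a)] For $0<|w|\le b$, the function $zY+w^3$ has exactly one zero $z_*(w)$ with $|z|\le\delta$. It is simple, $0<|z_*|<\delta/2$ and $\varphi_0(w,z_*)\ne\varphi_0(w,0)$.
\item[(b)] For $|w|\le b$, the function $e(w):=w^3\,\dfrac{\partial_zU}{UY}(w,0)$ satisfies $|e(w)|<\frac12$.
\item[(c)] Each point of $\mathcal N$ with $|5Q|\ge b^{-5}$ lies in $\Delta$ and satisfies $|z|<\delta/2$.
\end{itemize}
Condition~(a) can be achieved because $z_*=-w^3(1+O(w))$, and so, by~\eqref{phi0}, the difference of the two values is $\frac1{20}w^{15}(1+O(w))$. Condition~(c) can be achieved because a point of $\mathcal N$ at which $Q$ is large has $|x|\le1$ and $y$ large, and so is close to~$o$.

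Choose a smooth function $\gamma\colon[0,\infty]\to\C$ such that
\begin{equation}\label{gamma}
\gamma=1\text{ on }[0,\tfrac23b],\qquad\gamma=0\text{ on }[\tfrac56b,\infty],\qquad|\gamma|\le1,\qquad|\gamma-\tfrac25|\ge\tfrac15 .
\end{equation}
Note that $\gamma$ cannot be real. From now on $\tau$ denotes the smooth function $\gamma(|5Q|^{-1/5})$ on $Z$. On $\Delta$ it equals $\gamma(|w|)$. Choose also a smooth function $\kappa(z)\in[0,1]$ which is $1$ near $\{|z|\le\delta/2\}$ and $0$ near $\{|z|=\delta\}$. None of these choices depends on $\lambda$ or $\mu$. Finally take
$$
\lambda:=\varepsilon^2\qquad\text{and}\qquad\mu:=\varepsilon^5,
$$
where $\varepsilon>0$ is small. The estimates below are for $\varepsilon\to0$.

\begin{definition}
Set $\varphi:=\varphi_\lambda+\tau\kappa\theta$. We let $F\colon Z\to\C^2$ denote the smooth map which equals $(w^{-7}\varphi,Q)$ on $Z\cap\Delta$ and equals $F_\lambda$ elsewhere.
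\end{definition}

We will use the sets
$$
\Theta:=\{|w|\le b,\ \delta/2\le|z|\le\delta\}\subseteq\Delta\qquad\text{and}\qquad\mathbb A:=\{w\in\C:b/2\le|w|\le b\}.
$$
By~\eqref{phi0} and~(a), $\partial_z\varphi_0$ has no zero on $\Theta$. Since $\varphi\to\varphi_0$ in $C^1$, for small $\varepsilon$ we have that
\begin{equation}\label{collar}
(w,\varphi)\text{ is an orientation preserving local diffeomorphism near }\Theta .
\end{equation}

\begin{proposition}\label{critical curve}
For $\varepsilon$ small the following assertions hold:
\begin{enumerate}
\item $F$ is proper of degree $15$.
\item The critical set of $F$ is the zero set $\Sigma$ of the smooth form $\omega_\tau$, and $F$ preserves the orientation off $\Sigma$.
\item $\Sigma$ is the image of $R$ under a compactly supported isotopy of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functions $\varphi_\lambda+r\tau\kappa\theta$, with $0\le r\le1$, give a homotopy from $F_\lambda$ to $F$. It is proper, because $Q$ is proper on $Z\cap\Delta$. Now apply Proposition~\ref{family}.

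\smallskip
(2) On $\{0<|w|\le b,\ |z|\le\delta/2\}$ the map $F$ preserves the fibres of $w$ and is holomorphic on each of them, so the assertion follows there from~\eqref{derivative}. By Lemma~\ref{zeros} and~(c), outside this set the forms $\omega_0$ and $\omega_\tau$ can vanish only where $|5Q|<b^{-5}$, and there $\tau=0$. So the assertion follows from~\eqref{collar} on $\Theta$, and from $F=F_\lambda$ on the rest of $Z$.

\smallskip
(3) For $0\le r\le1$, let $\tau_r:=(1-r)\tau+r$. The zero set of $\omega_{\tau_r}$ is $\Sigma$ for $r=0$ and $R$ for $r=1$. Where $|5Q|\ge(2b/3)^{-5}$ we have $\omega_{\tau_r}=\omega$, and the remaining zeros lie in a compact subset of $\mathcal N$ that does not depend on $\varepsilon$ or $r$. By the isotopy extension theorem it suffices to show that $\omega_{\tau_r}$ is transversal to zero on this compact set.

There, $\omega_{\tau_r}$ converges in $C^1$, uniformly in $r$, to $x^3(xy+1)\,dx\wedge dy=-t\,ds\wedge dt$. So its zeros are close to one of the disjoint lines $\{t=0\}\subseteq Z_1$ and $\{x=0\}\subseteq Z_0$. The limit is transversal along the first one. By~\eqref{htau}, the zeros near the second one satisfy $|x|\le2\varepsilon$, and in the coordinates $(\tilde x,y)$, with $\tilde x:=x/\varepsilon$, we have
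\begin{equation}\label{rescaled}
\varepsilon^{-3}h_{\tau_r}=\tilde x^3-\tilde x+O(\varepsilon)\quad\text{in }C^1 .
\end{equation}
Since $\tilde x^3-\tilde x$ has simple roots, transversality follows.
\end{proof}

Over $\mathbb A$ the branch curve of $F$ is not holomorphic, so a crossing of two of its branches could be negative. The next result says that no crossing occurs there.

\begin{proposition}\label{critical values}
For $\varepsilon$ small and $w\in\mathbb A$, the holomorphic function $\varphi(w,-)$ has exactly four critical points $z_0,z_+,z_-,z_1$ in $|z|\le\delta/2$. They are nondegenerate, they depend smoothly on $w$, and the values $c_k(w):=\varphi(w,z_k(w))$ are pairwise different. Moreover $\partial c_k/\partial\bar w=O(\varepsilon^2)$, and this derivative vanishes near the boundary of $\mathbb A$.
\end{proposition}

\begin{proof}
All estimates are uniform in $w\in\mathbb A$. By~\eqref{phi0}, (a) and Rouch\'e's theorem, there is one simple critical point $z_1$ near $z_*$, there are three near $0$, and there are no others. Also by~(a), the value $c_1$ is different from the other three.

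To study these three we use $x=z/w^2$ as the coordinate on the fibre. By~\eqref{derivative},
\begin{equation}\label{dphi}
\partial_x\varphi=A(x)(x^3-\varepsilon^2x)+\tau\varepsilon^2B(x)x^2+O(\varepsilon^5),
\end{equation}
where $A:=w^{11}U\,(1+xy)$ and $B:=w^{11}Uy$ do not depend on $\varepsilon$. We have $A(0)\ne0$, $B(0)\ne0$ and
$$
A'(0)=w^{11}\bigl(Uy+w^2\partial_zU\bigr)\big|_{z=0}=(1+e(w))B(0).
$$
As in~\eqref{rescaled}, the three critical points are simple, and they are located at
$$
x_0=O(\varepsilon^2)\qquad\text{and}\qquad x_\pm=\pm\varepsilon+O(\varepsilon^2).
$$
Integrating~\eqref{dphi} we get
$$
c_\pm-c_0=-\tfrac14A(0)\varepsilon^4+O(\varepsilon^5)\ne0 .
$$
Between $x_\pm$ and $\pm\varepsilon$ the right hand side of~\eqref{dphi} is $O(\varepsilon^4)$. Therefore
\begin{align*}
c_+-c_-&=\int_{-\varepsilon}^{\varepsilon}\partial_x\varphi\,dx+O(\varepsilon^6)\\
&=\Bigl(-\tfrac4{15}A'(0)+\tfrac23\tau B(0)\Bigr)\varepsilon^5+O(\varepsilon^6)\\
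&=\tfrac23B(0)\Bigl(\tau-\tfrac25-\tfrac25e(w)\Bigr)\varepsilon^5+O(\varepsilon^6).
\end{align*}
By~(b) and~\eqref{gamma}, the coefficient of $\varepsilon^5$ has no zero on the compact set $\mathbb A$. So $c_+\ne c_-$.

Smoothness follows from the implicit function theorem. Since $z_k$ is a critical point, $\partial c_k/\partial\bar w=\theta(w,z_k)\,\partial\tau/\partial\bar w$, which gives the last assertion.
\end{proof}

\section{The almost complex structures}\label{sec structures}

We begin with the target. The map
$$
(w,c)\longmapsto\bigl(w^{-7}c,\ w^{-5}/5\bigr),\qquad w\ne0,\quad|c-\tfrac17|<\tfrac1{50},
$$
is an open holomorphic embedding into $\C^2$. In fact, two points with the same image differ by $(w,c)\mapsto(\nu w,\nu^7c)$ with $\nu^5=1$, and the bound on $c$ forces $\nu=1$. In the coordinates $(w,c)$, the restriction of $F$ to $Z\cap\Delta$ is $(w,z)\mapsto(w,\varphi(w,z))$.

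By Proposition~\ref{critical values}, the four graphs $c=c_k(w)$ over $\mathbb A$ are disjoint. Take a smooth function $\beta\colon\C\to[0,1]$ which is $1$ near $0$ and has a support so small that the functions $\beta(c-c_k(w))$ have disjoint supports, contained in the chart. Set
$$
V(w,c):=\sum_k\beta\bigl(c-c_k(w)\bigr)\frac{\partial c_k}{\partial\bar w}(w).
$$
This function has compact support, lying over the interior of $\mathbb A$.

\begin{definition}
We let $J'$ denote the almost complex structure on $\CP^2$ which is standard off the support of $V$, and for which $dw$ and $dc-V\,d\bar w$ are $(1,0)$-forms in the above chart.
\end{definition}

Since $V=O(\varepsilon^2)$ and its support lies in a fixed compact set, $J'$ converges uniformly to the standard structure. Hence $J'$ is admissible for $\varepsilon$ small. We fix such an $\varepsilon$, for which the results of Section~\ref{sec gluing} also hold. Note that
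\begin{equation}\label{chart}
(w,\ c-c_k(w))\text{ are $J'$-holomorphic coordinates near the graph of }c_k .
\end{equation}

Next we compactify the source. The rational maps $(1:P_\lambda:Q)$ and $(1:\xi:\eta)$, from $Z^+$ to $\CP^2$, are regular on $Z\cup(\Delta\setminus\{o\})$. The first one is $(w^7:\varphi_\lambda:w^2/5)$ on $\Delta$. The second one is $(T:T\xi:1)$ near $R$, and at the points with $w=0\ne z$ the function $\xi$ is $w^{-28}$ times a unit, while $\eta$ vanishes. So, starting with a smooth projective compactification of $Z^+$ and blowing up only points outside $Z\cup(\Delta\setminus\{o\})$, we obtain a smooth projective surface $\ov Z$ on which both maps are morphisms. Let
$$
D:=\ov Z\setminus Z\qquad\text{and}\qquad\pi:=(1:\xi:\eta)\colon\ov Z\to\CP^2 .
$$
We write $I$ for the complex structure of $\ov Z$. The map $F$ extends to a smooth map $\ov F\colon\ov Z\to\CP^2$, given by $(w^7:\varphi:w^2/5)$ over $\Delta$ and by $F_\lambda$ elsewhere.

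\begin{proposition}\label{source}
There is a smooth almost complex structure $\ov J$ on $\ov Z$ such that:
\begin{enumerate}
\item $\ov F$ is $(\ov J,J')$-holomorphic.
\item $\ov J$ is integrable near $D\cup\Sigma$, and the components of $D$ and the closure $\ov\Sigma$ of $\Sigma$ are $\ov J$-holomorphic curves.
\item $\ov J$ is tame.
\end{enumerate}
\end{proposition}

\begin{proof}
On $Z\setminus\Sigma$ the map $F$ is a local diffeomorphism, and we define $\ov J:=F^*J'$. We examine in turn the points of $\Sigma\cup D$.

Take a point of $\Sigma$ with $|5Q|^{-1/5}\notin[b/2,b]$. Then $F$ is holomorphic near it and $J'$ is standard near its image, and so $\ov J$ extends by $I$.

By~(c), each of the remaining points of $\Sigma$ has the form $(w,z_k(w))$ with $w\in\mathbb A$. Since the critical point is nondegenerate, near this point
$$
\varphi(w,z)-c_k(w)=\zeta(w,z)^2,
$$
where $\zeta$ is smooth, holomorphic in $z$, and $\partial_z\zeta\ne0$. In the smooth coordinates $(w,\zeta)$ on the source and the coordinates~\eqref{chart} on the target, $F$ is $(w,\zeta)\mapsto(w,\zeta^2)$. Hence $\ov J$ extends as the integrable structure for which $w$ and $\zeta$ are holomorphic, and $\Sigma$ is the curve $\zeta=0$. The kernel of $dF$ at the point is tangent to the fibre of $w$, and on it $\ov J=I$.

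Since $F$ is proper, the preimage of the support of $V$ is a compact subset of $Z$. So near $D\setminus\Theta$ the structure $\ov J$ extends by $I$. By~\eqref{collar}, near $D\cap\Theta$ it extends as the structure for which $w$ and $\varphi$ are holomorphic coordinates, and $D$ is there the curve $w=0$. Since $w^4$ divides $\theta$, at the points of this curve $d\varphi=d\varphi_\lambda$. Thus $\ov J=I$ at every point of $D$. Moreover $\ov\Sigma$ coincides near $D$ with the closure of $R$, which does not meet $\Theta$.

This proves~(2), and (1) follows by continuity. We have also seen that $\ov J=I$ on $\ker d\ov F$. Hence (3) follows from Lemma~\ref{tame pullback}, applied to a K\"ahler form of $(\ov Z,I)$.
\end{proof}

\section{The counterexample}\label{sec main}

\begin{theorem}\label{main}
There exist admissible almost complex structures $J$ and $J'$ on $\CP^2$ and a $(J,J')$-Keller map $F\colon\C^2\to\C^2$ which is not injective. More precisely:
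\begin{enumerate}
\item Each point of a dense open subset of $\C^2$ has exactly $15$ preimages.
\item Near a general point of $L$, the two components of $F$ are $J$-meromorphic, with poles of orders $112$ and $80$ along $L$.
\item $J'$ is standard outside a compact subset of $\C^2$, and can be chosen arbitrarily $C^0$-close to the standard structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ov R$ be the closure of $R$ in $\ov Z$. By Lemma~\ref{plane}, $\pi$ is a birational morphism which restricts to an isomorphism $Z\setminus R\to\C^2$. So it is a composition of blow-ups at points over $L$, and $\pi^{-1}(L)=D\cup\ov R$. Thus $D\cup\ov R$ is a normal crossing configuration of smooth rational curves, and successive contractions of curves of self-intersection $-1$ reduce it to a single smooth curve of self-intersection $1$. The component $\ov L$ that survives is the strict transform of $L$. It lies in $D$, since $\pi$ is constant on $R$.

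By Proposition~\ref{critical curve}(3), the surface $\ov\Sigma$ is a sphere which is homologous to $\ov R$ and coincides with it near $D$. By Proposition~\ref{source}(2), $D\cup\ov\Sigma$ is therefore a normal crossing configuration of smooth rational curves in a complex surface, with the same weighted dual graph as $D\cup\ov R$. So we can perform on it the same sequence of contractions, now with respect to $\ov J$. We obtain a closed almost complex manifold $(M,J)$ and a $J$-holomorphic embedded sphere $C$ with $C\cdot C=1$, near which $J$ is integrable, such that
$$
M\setminus C=Z\setminus\Sigma\cong Z\setminus R\cong\mathbb R^4 .
$$
By Proposition~\ref{source}(3) and Lemma~\ref{tame blowdown}, $J$ is tame. By Theorem~\ref{McDuff} we can identify $(M,C)$ with $(\CP^2,L)$ in such a way that $J$ becomes admissible.

The restriction of $F$ to $Z\setminus\Sigma=\C^2$ is a $(J,J')$-holomorphic local diffeomorphism, and $\ov F$ is the extension required in Definition~\ref{def Keller}. By items~(1) and~(2) of Proposition~\ref{critical curve}, each point outside the closed nowhere dense set $F(\Sigma)$ has exactly $15$ preimages, all of them in $Z\setminus\Sigma$. This proves~(1), and (3) holds by construction.

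By Lemma~\ref{plane}, along $\ov L$ the function $y$ has a pole of order $16$ and $x=1/s$ has a zero of order $4$. So $\ov L$ lies over $o$, and $w$ vanishes on it to order $16$. Near $\ov L$ we have $\ov J=I$ and $F=(w^{-7}\varphi,w^{-5}/5)$, where $\varphi$ is holomorphic and $\varphi(o)=\frac17$. This gives~(2).
\end{proof}

In terms of branched coverings the result reads as follows.

\begin{corollary}
There is a $J'$-holomorphic rational curve $S\subseteq\CP^2$ of degree $28$, with a single branch at infinity, and a covering of $\C^2$ with $15$ sheets, simply branched along $S$, such that the complement of the ramification curve in the covering space is diffeomorphic to $\mathbb R^4$. Its monodromy maps $\pi_1(\C^2\setminus S)$ onto the symmetric group $\mathfrak S_{15}$.
\end{corollary}

\begin{proof}
Take $S:=\ov F(\ov\Sigma)$ and the covering $F\colon Z\to\C^2$. By~\eqref{chart}, $J'$ is integrable near $S$, so $S$ is an irreducible analytic curve there. By Proposition~\ref{critical values}, the map $\ov\Sigma\to S$ has degree one and $F$ is a simple fold at a general point of $\Sigma$. At its only end $\Sigma$ coincides with $R$, where $x\to0$ and $y=s^3(\lambda-\mu s)-s$ has a pole of order $4$. So the components of $F$ have there poles of orders $28$ and $20$, and $S\cdot L=28$. The monodromy group is transitive, and it is generated by the images of the meridians of $S$, which are transpositions. Hence it is $\mathfrak S_{15}$.
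\end{proof}

\begin{remark}
The only source of non-integrability is the function $\gamma$. The cut-off $\kappa$ acts where $F$ is a local diffeomorphism, and merely replaces one complex structure by another. The example has no algebraic counterpart, since by~\cite{G-G-H-V} there is no Keller map with degrees $112$ and $80$. By Theorem~\ref{main}, that fact cannot be proved by an argument which is valid for all admissible structures. The same is true of any improvement of the bound $\gcd(\deg P,\deg Q)\ge16$, and of the exclusion of Keller maps with $15$ sheets.
\end{remark}

\begin{thebibliography}{G-G-H-V}

\bibitem[B]{B} A. Borisov, \emph{Frameworks for two-dimensional Keller maps}, Electron. J. Combin. \textbf{27} (2020).

\bibitem[Ga]{Ga} S. Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.

\bibitem[G-G-H-V]{G-G-H-V} J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, \emph{Increasing the degree of a possible counterexample to the Jacobian Conjecture from 100 to 108}, arXiv:2204.14178.

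\bibitem[G-G-V1]{G-G-V1} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{The Dixmier conjecture and the shape of possible counterexamples}, arXiv:1111.6100.

\bibitem[G-G-V2]{G-G-V2} \bysame, \emph{The Dixmier conjecture and the shape of possible counterexamples II}, arXiv:1205.6827.

\bibitem[G-G-V3]{G-G-V3} \bysame, \emph{A differential equation for polynomials related to the Jacobian conjecture}, Pro Mathematica \textbf{27} (2013).

\bibitem[G-G-V4]{G-G-V4} \bysame, \emph{On the shape of possible counterexamples to the Jacobian Conjecture}, J. Algebra \textbf{471} (2017), 13--74.

\bibitem[H]{H} R. Heitmann, \emph{On the Jacobian conjecture}, J. Pure Appl. Algebra \textbf{64} (1990), 35--72.

\bibitem[I-S]{I-S} I. Itenberg and E. Shustin, \emph{Combinatorial patchworking of real pseudo-holomorphic curves}, Turkish J. Math. \textbf{26} (2002), 27--51.

\bibitem[M]{M} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

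\bibitem[O1]{O1} S. Yu. Orevkov, \emph{On three-sheeted polynomial mappings of $\C^2$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986).

\bibitem[O2]{O2} \bysame, \emph{An example in connection with the Jacobian conjecture}, Math. Notes \textbf{47} (1990).

\bibitem[O3]{O3} \bysame, \emph{Rudolph diagrams and analytic realization of the Vitushkin covering}, Math. Notes \textbf{60} (1996).

\bibitem[O4]{O4} \bysame, \emph{Counterexamples to the ``Jacobian conjecture at infinity''}, Proc. Steklov Inst. Math. \textbf{235} (2001).

\bibitem[Z]{Z} A. Zheglov, \emph{The Conjecture of Dixmier for the first Weyl algebra is true}, arXiv:2410.06959.

\end{thebibliography}

\end{document}
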